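# Isospectral Quartic Potentials and Airy Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the canonical transformation of Baker, Enolskii and Fordy between the $1:6:1$ and $1:6:8$ quartic potentials is the classical limit of an exact equivalence. The two Schrödinger operators, with their inverse square, linear and harmonic terms, are unitarily equivalent, and their eigenfunctions are related by an explicit Airy kernel.

The same kernel gives spectral dualities for the $1:12:16$ potential and for a potential in three dimensions. It also extends the first equivalence to arbitrarily many degrees of freedom.

## 1 Introduction

In [1] Baker, Enolskii and Fordy identified the integrable $1:6:1$ and $1:6:8$ quartic potentials with stationary flows of two coupled KdV systems. This gave them Lax pairs, and a canonical transformation between the two Hamiltonians. Baker [2] found a similar transformation for the $1:12:16$ potential. These transformations were later used to integrate the generic cases in genus two functions [3], and separation coordinates are known in several cases (see [4, 5]).

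All this concerns the classical systems. Quantum integrals for quartic potentials were studied in [6], but we know of no result relating the spectra of these operators. The classical result does not supply one: between the two confining potentials the transformation of [1] is complex, and sends a real coordinate to an imaginary one.

In this paper we show that the spectra nevertheless coincide exactly. Fix $\omega\in\mathbb R$, put $\gamma(a)=\frac12(a^2-\frac14)$, and let

$$H_{161}(a,b)=-\tfrac12\Delta+\tfrac18(q_1^4+6q_1^2q_2^2+q_2^4)+\tfrac{\omega}{2}(q_1^2+q_2^2)+\frac{\gamma(a)}{q_1^2}+\frac{\gamma(b)}{q_2^2},$$

$$H_{168}(\ell,\kappa)=-\tfrac12\Delta+\tfrac14(x^4+6x^2y^2+8y^4)+\tfrac{\omega}{2}(x^2+4y^2)+\frac{\gamma(\ell)}{x^2}-\kappa y,$$

$$H_{1,12,16}(\ell,c)=-\tfrac12\Delta+\tfrac18(x^4+12x^2y^2+16y^4)+\tfrac{\omega}{2}(x^2+4y^2)+\frac{\gamma(\ell)}{x^2}+\frac{\gamma(c)}{y^2}.$$

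A coordinate $q$ with a term $\gamma(a)/q^2$ runs over $q>0$, and wave functions behave like $q^{a+1/2}$ times a smooth function of $q^2$. Writing $\cong$ for unitary equivalence, our main results are:

1. $H_{161}(a,b)\cong H_{168}(a+b,a-b)$ whenever $a,\ b,\ a+b>-1$.
2. $H_{1,12,16}(\ell,c)\cong H_{1,12,16}(2c,\ell/2)$ whenever $\ell,\ 2c>-1$.
3. A duality in three dimensions, which exchanges a linear term with the difference of two inverse square parameters.
4. An extension of result 1 to a family of potentials in arbitrarily high dimension.

Results 1 and 2 cover all couplings $\gamma\ge-\frac18$, which are those allowed by Hardy's inequality. The transformation of [1] is recovered in section 3.5.

Several earlier ideas are close to ours. In one dimension, Buslaev and Grecchi [7] proved an equivalence between an unstable quartic oscillator and a double well. Tracy and Widom [8] found a differential operator commuting with the Airy kernel. Recently Ganor [9] constructed Airy integral operators which commute with the quartic oscillator and with certain multivariable quartic Hamiltonians. Our kernel intertwines two *different* Hamiltonians. Differential intertwiners in two dimensions are studied in [10]. The method of passing from a Hilbert–Schmidt kernel to an equality of spectra is that of Ruijsenaars [11], who applied it to the Heun operator.

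## 2 The Airy Kernel and the Quartic Oscillator

As motivation, consider the radial oscillator

$$h(\ell)=-\tfrac12\partial_x^2+\gamma(\ell)x^{-2}+\tfrac14x^4+\tfrac12\omega x^2,\qquad \ell>-1,$$

with eigenvalues $e_0(\ell)<e_1(\ell)<\cdots$. If we remove the factor $x^{\ell+1/2}$ and set $\rho=\frac12x^2$, $\nu=\ell+1$, it becomes

$$h=-(\rho\partial_\rho^2+\nu\partial_\rho)+\rho(\rho+\omega).$$

With $u=\rho+\rho'+\omega$, Airy's equation gives

$$h\,\mathrm{Ai}(u)=-\nu\,\mathrm{Ai}'(u)-\rho\rho'\,\mathrm{Ai}(u).$$

The right side is symmetric in $\rho$ and $\rho'$, so the integral operator with kernel $\mathrm{Ai}(u)$ commutes with $h$. The case $\nu=1$ is that of [8].

We now add further variables in such a way that the right side stays symmetric, although the two operators are no longer the same.

## 3 Airy Kernels in Several Variables

We use two types of variable "of dimension $m$", each with a Laplacian, a measure and a function $E$.

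* **Cartesian.** Here $\xi\in\mathbb R^m$, $m=0,1,2,\dots$, with the usual Laplacian and measure, and $E(\xi,\eta)=e^{\xi\cdot\eta}$.
* **Radial.** Here $\xi\in\mathbb R$, $m>0$ is real, and all functions are even in $\xi$. The measure is $\xi^{m-1}d\xi$ on $\xi>0$, and
$$\Delta_\xi=\partial_\xi^2+\frac{m-1}{\xi}\partial_\xi,\qquad E(\xi,\eta)=\sum_{k\ge0}\frac{(\xi\eta)^{2k}}{4^k\,k!\,(m/2)_k}.$$

In both cases $E$ is symmetric, $\Delta_\xi E=\eta^2E$ and $\xi\cdot\partial_\xi E=\eta\cdot\partial_\eta E$. Each derivative of $E$ is bounded by a polynomial times $e^{|\xi||\eta|}$. For a radial variable this holds because the $k$th coefficient is $O((1+k)/(2k)!)$.

Let $X=(\rho,\xi,y)$ and $X'=(\rho',\xi',y')$. The variables $\xi,y'$ have a common type and dimension $m$, and $\xi',y$ have a common type and dimension $n$. Define

$$B=\rho(\partial_\rho^2+\Delta_\xi)+2(\xi\cdot\partial_\xi)\partial_\rho+\nu\partial_\rho+\delta\cdot\partial_\xi,$$

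$$H=-B-\tfrac12\Delta_y+V,\qquad V=(\rho+2y^2)(\rho+y^2+\omega)-\tfrac12\xi^2-\delta'\cdot y. \tag{1}$$

Here $\nu$ is a constant, and $\delta,\delta'$ are constant vectors, taken to be zero for radial variables. The operator $H'$ is obtained by exchanging primed and unprimed symbols, and $m$ with $n$. Our kernel is

$$K(X,X')=\mathrm{Ai}(u)\,E(\xi,y')\,E(\xi',y),\qquad u=\rho+\rho'+y^2+y'^2+\omega. \tag{2}$$

It satisfies

$$\partial_\rho^2K=uK,\qquad \Delta_\xi K=y'^2K,\qquad \delta\cdot\partial_\xi K=(\delta\cdot y')K,$$

$$\Delta_yK=(4uy^2+\xi'^2)K+(2n+4\,\xi'\cdot\partial_{\xi'})\partial_\rho K.$$

Substitution in (1) gives

$$HK=-(\nu+n+2\,\xi\cdot\partial_\xi+2\,\xi'\cdot\partial_{\xi'})\partial_\rho K-UK, \tag{3}$$

where

$$U=\rho\rho'+2\rho y'^2+2\rho'y^2+2y^2y'^2+\tfrac12(\xi^2+\xi'^2)+\delta\cdot y'+\delta'\cdot y.$$

Now $U$ is symmetric under the exchange, and $\partial_\rho K=\partial_{\rho'}K$. Hence

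$$HK=H'K\qquad\text{whenever}\qquad \nu+n=\nu'+m. \tag{4}$$

We assume this relation from now on.

### 3.1 The Hilbert Spaces

Let $\Omega=\{X:|\xi|\le\rho\}$. On $\Omega$ we take a measure $\mu$ which is the product of the measure in $y$ with one of the following. In each case we require $a,b>-1$ and $\nu>0$.

| Type | $\xi$ | Measure | $\nu$ | $\delta$ |
|---|---|---|---|---|
| O | absent, $m=0$ | $\rho^{\ell}\,d\rho$ | $\ell+1$ | $0$ |
| A | Cartesian, $m=1$ | $(\rho+\xi)^a(\rho-\xi)^b\,d\rho\,d\xi$ | $a+b+2$ | $a-b$ |
| B | radial | $(\rho^2-\xi^2)^a\xi^{m-1}\,d\rho\,d\xi$ | $2a+m+1$ | $0$ |
| C | radial | $\rho^{m-2}\,d\rho$ on $\xi=\rho$ | $m-1$ | $0$ |

Let $\mathcal S$ be the space of smooth functions of $X$ whose derivatives of all orders decay faster than any power on $\Omega$. It is dense in $L^2(\mu)$ and is preserved by $H$. We define $\Omega',\mu',\mathcal S'$ in the same way. Since all operators are real, we may work with real functions.

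**$H$ is symmetric on $\mathcal S$.** This is clear for $\Delta_y$ and $V$. For types A and B, let $w$ be the density in the table. Then

$$Bf=w^{-1}\left[\partial_\rho\big(w(\rho f_\rho+\xi f_\xi)\big)+\partial_\xi\big(w(\xi f_\rho+\rho f_\xi)\big)\right]. \tag{5}$$

The flux through $\xi=\pm\rho$ contains the factor $w\,(\rho\mp\xi)$, which vanishes there. The flux through $\xi=0$ in type B is $O(\xi^m)$, and the flux across a small section $\rho=\epsilon$ is $O(\epsilon^\nu)$. So there are no boundary terms.

For type C, put $g(\rho)=f(\rho,\rho)$. On $\xi=\rho$ we have

$$Bf=\rho(\partial_\rho+\partial_\xi)^2f+(m-1)(\partial_\rho+\partial_\xi)f=\rho g''+\nu g'.$$

Thus $H$ acts on restrictions to the support of $\mu$. For types O and C we then have $B=\rho^{1-\nu}\partial_\rho\,\rho^\nu\partial_\rho$, which is symmetric because $\nu>0$.

### 3.2 The Unitary Transformation

On $\Omega\times\Omega'$ put $t=u-\omega\ge0$. Maximising $\rho|y'|$ for fixed $\rho+y'^2$, and likewise $\rho'|y|$, we find

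$$|\xi||y'|+|\xi'||y|\le\tfrac{2}{3\sqrt3}\left[(\rho+y'^2)^{3/2}+(\rho'+y^2)^{3/2}\right]\le\tfrac{2}{3\sqrt3}\,t^{3/2}.$$

The Airy function decays like $\exp(-\frac23u^{3/2})$, and $\frac23-\frac2{3\sqrt3}>\frac14$. So every derivative of $K$ is $O(\exp(-\frac14t^{3/2}))$ on $\Omega\times\Omega'$. Therefore

$$(Tf)(X)=\int K(X,X')f(X')\,d\mu'(X')$$

is a Hilbert–Schmidt operator from $L^2(\mu')$ to $L^2(\mu)$, with range in $\mathcal S$. Its adjoint has the same kernel, and has range in $\mathcal S'$. The Airy asymptotics hold uniformly for $X$ in compact complex sets, so $Tf$ is an entire function of $X$.

By (4) and the symmetry of $H$ and $H'$,

$$HT=TH'\ \text{ on }\mathcal S',\qquad H'T^*=T^*H\ \text{ on }\mathcal S. \tag{6}$$

It remains to show that $T$ and $T^*$ are injective.

**Lemma 1.** *Let $\lambda$ be a signed measure on $\Omega'$, even in the radial variables, with $\int e^{-\rho'-y'^2}d|\lambda|<\infty$. If the entire function $G(X)=\int K\,d\lambda$ vanishes identically, then $\lambda=0$.*

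*Proof.* For $p>0$ we have the absolutely convergent integral $\int_{\mathbb R}e^{pu}\mathrm{Ai}(u)\,du=e^{p^3/3}$. Multiply $G$ by $e^{p\rho}$ and integrate over $\rho\in\mathbb R$. For $p>2$ and real $|\xi|,|y|<1$, Fubini's theorem gives

$$\int e^{-p(\rho'+y'^2)}E(\xi,y')E(\xi',y)\,d\lambda=0.$$

Differentiate repeatedly in $p,\xi,y$ at $p=3$, $\xi=y=0$. This shows that $e^{-3(\rho'+y'^2)}\lambda$ annihilates every polynomial in $\rho'+y'^2$, $\xi'$ and $y'$. (Polynomials which are odd in a radial variable are annihilated by symmetry.) So all its moments vanish. This measure decays exponentially, so its Fourier transform is real analytic and hence zero. ∎

If $\mu$ has type O, A or B, its support has interior points. Then $Tf=0$ in $L^2(\mu)$ forces the entire function $Tf$ to vanish, and Lemma 1 gives $f=0$. Type C needs a different argument.

**Lemma 2.** *If $\mu$ and $\mu'$ both have type C, then $T$ is injective.*

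*Proof.* Put

$$L=\partial_\rho^2-\Delta_\xi-\rho-y^2-\omega,\qquad M=\partial_y-2y\partial_\rho.$$

Since $M$ annihilates $\mathrm{Ai}(u)$, we have

$$LK=\rho'K,\qquad \Big(M+\frac{n-1}{y}\Big)MK=\xi'^2K.$$

On the support of $\mu'$ we have $\xi'=\rho'$. So $G=Tf$ satisfies

$$L^2G=\Big(M+\frac{n-1}{y}\Big)MG. \tag{7}$$

Suppose that $G=0$ on $\xi=\rho$. Multiply (7) by $G$ and integrate over $0<\xi<\rho$, $y>0$, with weight $\xi^{m-1}y^{n-1}$. Moving one factor $L$ onto $G$ produces on $\xi=\rho$ a boundary term proportional to

$$G\,(\partial_\rho+\partial_\xi)LG-(LG)\,(\partial_\rho+\partial_\xi)G.$$

This vanishes, because $\partial_\rho+\partial_\xi$ is tangent to the boundary. On the right of (7), the boundary term on $\xi=\rho$ contains the factor $G$. The terms on $\xi=0$ and $y=0$ vanish by parity. We are left with

$$\|LG\|^2=-\|MG\|^2$$

in this weighted norm. Thus $LG=\int K\rho'f\,d\mu'$ vanishes on an open set, and so identically. By Lemma 1, $\rho'f=0$, and so $f=0$. ∎

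The same arguments apply to $T^*$. Hence $T^*T$ is compact, positive and injective. Its eigenspaces are finite dimensional and lie in $\mathcal S'$, and by (6) they are invariant under the symmetric operator $H'$. So there is an orthonormal basis $f_j'\in\mathcal S'$ with

$$T^*Tf'_j=\sigma_j^2f'_j,\quad \sigma_j>0,\qquad H'f'_j=\varepsilon_jf'_j.$$

The functions $f_j=\sigma_j^{-1}Tf'_j\in\mathcal S$ are orthonormal, and $Hf_j=\varepsilon_jf_j$. They are complete because $T^*$ is injective. A symmetric operator with a complete set of eigenvectors is essentially self-adjoint. We have proved:

**Theorem 1.** *Let $\nu+n=\nu'+m$, and let either both or neither of $\mu,\mu'$ have type C. Then $H$ and $H'$ are essentially self-adjoint on $\mathcal S$ and $\mathcal S'$, and their closures are unitarily equivalent. They have orthonormal bases of eigenfunctions $f_j$, $f_j'$ with the same eigenvalues, and $Tf'_j=\sigma_jf_j$ with $\sigma_j>0$.*

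### 3.3 The Related Quartic Potentials

To put $H$ in Schrödinger form we use the coordinates

$$\rho=\tfrac12x^2\quad\text{(types O, C)},\qquad \rho+\xi=q_1^2,\quad\rho-\xi=q_2^2\quad\text{(types A, B)}.$$

In these coordinates the second order part of $B$ is half the flat Laplacian. By (5), or its analogue for types O and C, it follows that $B=\frac12\Phi^{-2}\nabla\cdot\Phi^2\nabla$, where $\Phi^2$ is the density of the measure:

$$\Phi=x^{\ell+\frac12}\ \ \text{(O, C)},\qquad \Phi=q_1^{a+\frac12}q_2^{b+\frac12}\ \ \text{(A)},\qquad \Phi=(q_1q_2)^{a+\frac12}(q_1^2-q_2^2)^{c+\frac12}\ \ \text{(B)}.$$

Here $\ell=m-2$ for type C, and $c=\frac m2-1$ for type B.

Multiplication by $\Phi$ turns $-B$ into $-\frac12\Delta+\frac12\Delta\Phi/\Phi$, which gives the inverse square terms. In the same way a radial $y$ contributes $\gamma(\frac n2-1)/y^2$. The image of $\mathcal S$ under these multiplications is the precise domain meant in the Introduction.

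#### 3.3.1 The $1:6:1$ and $1:6:8$ Potentials

Take $\mu$ of type A and $\mu'$ of type O, so that $m=1$ and $n=0$. Then

$$\rho^2-\tfrac12\xi^2=\tfrac18(q_1^4+6q_1^2q_2^2+q_2^4),\qquad (\rho'+2y'^2)(\rho'+y'^2)=\tfrac14(x^4+6x^2y'^2+8y'^4).$$

Condition (4) reads $\ell=a+b$, and $H'$ contains the term $-(a-b)y'$.

Taking $\mu$ of type B instead gives $\ell=2a$ and a radial $y'$. In this case

$$\frac{\Delta\Phi}{2\Phi}=\frac{\gamma(a)}{q_1^2}+\frac{\gamma(a)}{q_2^2}+C(c),\qquad C(c)=\frac{2\gamma(c)}{(q_1-q_2)^2}+\frac{2\gamma(c)}{(q_1+q_2)^2}.$$

Dropping the prime on $y'$, we obtain:

**Corollary 1.** *If $a,b,a+b>-1$, then $H_{161}(a,b)\cong H_{168}(a+b,a-b)$. The map $\Psi\mapsto\psi$ given by*

$$\psi(q_1,q_2)=q_1^{a+\frac12}q_2^{b+\frac12}\int_{\mathbb R}\int_0^\infty\mathrm{Ai}\Big(\tfrac12(q_1^2+q_2^2+x^2)+y^2+\omega\Big)\,e^{\frac12(q_1^2-q_2^2)y}\,x^{a+b+\frac12}\,\Psi(x,y)\,dx\,dy$$

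*takes each eigenspace of $H_{168}$ bijectively onto the eigenspace of $H_{161}$ with the same eigenvalue. Moreover, for $a>-\frac12$ and $c>-1$,*

$$H_{161}(a,a)+C(c)\ \text{ on }q_1>q_2>0\quad\cong\quad H_{168}(2a,0)+\gamma(c)\,y^{-2}\ \text{ on }x,y>0.$$

When $a$ and $b$ equal $\pm\frac12$, the left sides separate in $r,s=(q_1\pm q_2)/\sqrt2$, since the quartic potential is then $\frac14(r^4+s^4)$.

For $(a,b)=(\frac12,-\frac12)$, the eigenfunctions extend to Schwartz functions on the plane. They span the functions which are symmetric in $r,s$ and odd under $(r,s)\to(-r,-s)$. This space also has a basis of symmetrised products of one even and one odd oscillator state.

For $a=\frac12$ in the second equivalence, the operator is a sum of two copies of $h(c)$. Its eigenfunctions are $(r^2-s^2)(rs)^{c+1/2}$ times Schwartz functions which are even in each of $r,s$ and symmetric. They span the antisymmetric functions on the quadrant. Hence:

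**Corollary 2.** *Counted with multiplicity, the eigenvalues of $H_{168}(0,1)$ are*

$$e_i(-\tfrac12)+e_j(\tfrac12),\qquad i,j\ge0,$$

*and those of $H_{168}(1,0)+\gamma(c)y^{-2}$, for any $c>-1$, are*

$$e_i(c)+e_j(c),\qquad 0\le i<j.$$

**Remark 1.** Take the $1:6:8$ potential with $x\in\mathbb R^4$ and $y\in\mathbb R^m$, and no singular terms. By Corollary 2, its rotationally invariant levels are exactly the sums of two distinct rotationally invariant levels of $h$ in $m$ dimensions, that is, of $h(\frac m2-1)$.

**Remark 2.** Corollary 1 can be checked by perturbation theory for large $\omega$. With $S=a+b+2$, both ground state energies begin

$$S\sqrt\omega+\frac{2S^2+S-(a-b)^2}{8\omega}+\cdots.$$

#### 3.3.2 The $1:12:16$ Potential

Take both measures of type C, with any real $m,n>1$. Condition (4) then holds automatically. On $\xi=\rho=\frac12x^2$ the quartic part of $V$ is

$$\tfrac12\rho^2+3\rho y^2+2y^4=\tfrac18(x^4+12x^2y^2+16y^4).$$

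So $H$ becomes $H_{1,12,16}(m-2,\frac n2-1)$, and $H'$ is the same with $m$ and $n$ exchanged.

**Corollary 3.** *If $\ell,2c>-1$, then $H_{1,12,16}(\ell,c)\cong H_{1,12,16}(2c,\ell/2)$.*

For example, for integers $m,n\ge2$ the polynomial $1:12:16$ potential has the same rotationally invariant levels on $\mathbb R^{2m-2}\times\mathbb R^n$ as on $\mathbb R^{2n-2}\times\mathbb R^m$.

**Remark 3.** The classical form of this exchange is implicit in the transformation of [2]. As written in [3], it leads to a Hamiltonian which is symmetric in the two couplings.

#### 3.3.3 Three Degrees of Freedom

When both measures have type A, the operator $H$ becomes

$$H_3(a,b,\kappa)=H_{161}(a,b)-\tfrac12\partial_y^2+\tfrac32(q_1^2+q_2^2)y^2+2y^4+2\omega y^2-\kappa y,\qquad y\in\mathbb R,$$

with $\kappa=a'-b'$. (For integrable quartic potentials in three dimensions, see [12].) Condition (4) reads $a+b=a'+b'$.

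**Corollary 4.** *If $a,b>-1$ and $|\kappa|<a+b+2$, then*

$$H_3(a,b,\kappa)\cong H_3\Big(\frac{a+b+\kappa}{2},\ \frac{a+b-\kappa}{2},\ a-b\Big).$$

The pairs of types (A, B) and (B, B) give two further dualities. In these, $C(c)$ in one operator is exchanged with $\gamma(c)y^{-2}$ in the other.

### 3.4 Any Number of Degrees of Freedom

Let $P_1,\dots,P_m$ be real, symmetric, traceless matrices of size $2N$, with

$$P_iP_j+P_jP_i=2\delta_{ij}I,\qquad N\ge2m.$$

Such Clifford systems exist for every $m$, and define the isoparametric quartics of [13]. On $L^2(\mathbb R^{2N})$ consider

$$H_P=-\tfrac12\Delta+\tfrac18\Big(2|q|^4-\sum_{i=1}^m(q\cdot P_iq)^2\Big)+\tfrac12\omega|q|^2.$$

For $m=1$ this is the $1:6:1$ potential with $q_1,q_2\in\mathbb R^N$. Put $\rho=\frac12|q|^2$ and $\xi_i=\frac12q\cdot P_iq$. Then $|\xi|\le\rho$, and the potential is $V$ of (1) with $n=0$.

Let $\mathcal H_k$ be the space of homogeneous polynomials of degree $k$ annihilated by $\Delta$ and by every $\nabla\cdot P_i\nabla$. We give polynomials the Fischer inner product, in which $q_j$ and $\partial/\partial q_j$ are adjoint. The operators $D_i=(P_iq)\cdot\nabla$ are then symmetric. They preserve $\mathcal H_k$, because

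$$[\Delta,D_i]=2\nabla\cdot P_i\nabla,\qquad[\nabla\cdot P_j\nabla,D_i]=2\delta_{ij}\Delta.$$

For $\phi\in\mathcal H_k$ the chain rule gives

$$\tfrac12\Delta\big(G(\rho,\xi)\phi\big)=(BG)\,\phi+\sum_i(\partial_{\xi_i}G)\,D_i\phi,$$

where $B$ has $\nu=N+k$ and $\delta=0$. So on such functions $H_P$ acts as (1), with $\delta$ replaced by the vector of matrices $D$. The calculation (3) is linear in $\delta$, so (4) still holds. The partner has type O, with $\ell_k=N+k-m-1$ and $y'\in\mathbb R^m$. In Schrödinger form it is

$$H'_k=-\tfrac12\Delta+\tfrac14(x^4+6x^2|y|^2+8|y|^4)+\tfrac\omega2(x^2+4|y|^2)+\frac{\gamma(\ell_k)}{x^2}-\sum_iy_iD_i, \tag{8}$$

acting on $\mathcal H_k$-valued functions of $x>0$ and $y\in\mathbb R^m$.

For an $\mathcal H_k$-valued function $f$ define

$$(T_kf)(q)=\int K\big(\rho(q),\xi(q);X'\big)\,\big[f(X')\big](q)\,d\mu'(X').$$

As in section 3.2, $T_k$ is Hilbert–Schmidt, has range in the Schwartz space, and satisfies (6). We need three more facts.

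*(i) $T_k$ is injective.* We first show that $\rho,\xi_1,\dots,\xi_m$ form a regular sequence. Their differentials are dependent at $q\in\mathbb C^{2N}\setminus\{0\}$ only if $(s+\eta\cdot P)q=0$ for some $(s,\eta)\ne0$. This requires $s^2=\eta\cdot\eta$.

The kernel of $s+\eta\cdot P$ then has dimension $N$. For $s\ne0$ this follows from the vanishing trace. For $s=0$, the matrix $R=\eta\cdot P$ satisfies $R^2=0$ and $RR^*+R^*R=2|\eta|^2I$, so its kernel equals its image.

The projective quadric $s^2=\eta\cdot\eta$ has dimension $m-1$. So the points of dependence form a set of dimension at most $N+m-1\le2N-m-1$. The common zeros of $\rho,\xi_1,\dots,\xi_m$ therefore have codimension $m+1$, and the sequence is regular.

For a homogeneous regular sequence, the polynomial ring is a free module over the algebra which the sequence generates, and any graded complement of its ideal supplies a basis (see [14]). The Fischer complement of the ideal is $\bigoplus_k\mathcal H_k$. Thus multiplication gives an isomorphism

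$$\mathbb R[\rho,\xi]\otimes\bigoplus_k\mathcal H_k\ \longrightarrow\ \mathbb R[q]. \tag{9}$$

In a basis $\phi_\alpha$ of $\mathcal H_k$ we have $T_kf=\sum_\alpha G_\alpha(\rho,\xi)\phi_\alpha$, with each $G_\alpha$ entire. If $T_kf=0$, then (9), applied to the Taylor series, gives $G_\alpha\equiv0$. By Lemma 1, $f=0$.

*(ii) The ranges of the $T_k$ are mutually orthogonal.* Let $\phi\in\mathcal H_k$ and $\chi\in\mathcal H_j$, with $j\ne k$. For real $s>|\eta|$, the matrix $(s+\eta\cdot P)^{-1/2}$ is a multiple of $e^{\theta\cdot P}$ for some $\theta$. Substituting it for $q$ acts on $\mathcal H_k$ as a multiple of $e^{\theta\cdot D}$, and so preserves $\mathcal H_k$.

This substitution turns $\int e^{-s\rho-\eta\cdot\xi}\phi\chi\,dq$ into the Gaussian inner product of two harmonic polynomials of different degrees, which is zero. So the image of the measure $\phi\chi\,dq$ under $q\mapsto(\rho,\xi)$ has zero Laplace transform, and vanishes. This gives the orthogonality.

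*(iii) The ranges span a dense subspace.* Suppose that $F\in L^2(\mathbb R^{2N})$ is orthogonal to all of them. Apply Lemma 1, with primed and unprimed variables exchanged, to the image of $\phi F\,dq$ for each $\phi\in\mathcal H_k$. It shows that $F$ is orthogonal to $e^{-\rho}g(\rho,\xi)\phi$ for every polynomial $g$. By (9), $F$ is orthogonal to all Hermite functions, so $F=0$.

By (i), the argument preceding Theorem 1 gives an orthonormal basis of eigenfunctions of each $H'_k$. By (ii) and (iii), their normalised images form an orthonormal basis of eigenfunctions of $H_P$. Hence:

**Theorem 2.** *For $N\ge2m$, the operator $H_P$ on the whole of $L^2(\mathbb R^{2N})$ is unitarily equivalent to the direct sum $\bigoplus_{k\ge0}H'_k$ of the matrix $1:6:8$ operators (8).*

For $m=1$, the eigenvalues of $D_1$ are differences of angular momenta in $q_1$ and $q_2$, in agreement with Corollary 1.

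### 3.5 The Classical Canonical Transformation

Let all variables be Cartesian, and replace each derivative in (1) by a momentum $\pi$. The phase of (2) is

$$F=\xi\cdot y'+\xi'\cdot y-\tfrac23u^{3/2}.$$

Setting $\pi=\partial F/\partial X$ and $\pi'=\partial F/\partial X'$ gives $\pi_\rho^2=u$, and hence

$$\rho'=\pi_\rho^2-\pi_\xi^2-\rho-y^2-\omega,\qquad \xi'=\pi_y-2y\pi_\rho,\qquad y'=\pi_\xi,$$

$$\pi'_\rho=\pi_\rho,\qquad \pi'_\xi=y,\qquad \pi'_y=\xi+2\pi_\rho\pi_\xi. \tag{10}$$

This map is polynomial for all $m$ and $n$, and its inverse has the same form. It reverses the sign of the symplectic form, so it is canonical up to a reversal of momenta. The calculation (3) now gives for the classical Hamiltonian

$$-(\nu+2\,\xi\cdot y'+2\,\xi'\cdot y)\,\pi_\rho-U.$$

So (10) matches the two Hamiltonians when $\nu=\nu'$. The terms $m$ and $n$ in (4) are quantum corrections.

Now take $m=1$, $n=0$, $\omega=0$, with the classical values $\nu=a+b$ and $\delta=a-b$. The physical momenta $p_1,p_2$ are given by

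$$\pi_\rho+\pi_\xi=\frac{i}{q_1}\Big(p_1+\frac{ia}{q_1}\Big),\qquad \pi_\rho-\pi_\xi=\frac{i}{q_2}\Big(p_2+\frac{ib}{q_2}\Big).$$

With $x^2=2\rho'$, the first line of (10) becomes

$$x^2=-\Big[q_1^2+q_2^2+\frac{2}{q_1q_2}\Big(p_1+\frac{ia}{q_1}\Big)\Big(p_2+\frac{ib}{q_2}\Big)\Big],\qquad y'=\frac i2\Big[\frac{p_1}{q_1}-\frac{p_2}{q_2}+\frac{ia}{q_1^2}-\frac{ib}{q_2^2}\Big].$$

These are $x^2=-\frac14Q_1^2$ and $y'=\frac i2Q_2$, where $Q_1,Q_2$ are the coordinates of [1] and the constants called $a,b$ there are our $-ib,\ ia$. Thus the transformation of [1] is the case $(m,n)=(1,0)$ of (10).

**Remark 4.** The first line of (10) holds exactly at the quantum level. With $L$ and $M$ as in Lemma 2, and Cartesian variables, we have $T\rho'=LT$, $T\xi'=MT$ and $Ty'=\partial_\xi T$.

## 4 Conclusions

The transformation of [1] is generated by the phase of an Airy kernel. The kernel itself makes the $1:6:1$ and $1:6:8$ operators unitarily equivalent, with no approximation. The same kernel treats the $1:12:16$ potential and the higher dimensional cases. The proofs use neither a Lax pair nor a separation of variables, and we make no claim about the integrability of $H_P$.

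Corollary 1 reaches the operators $H_{168}(\ell,\kappa)$ with $|\kappa|<\ell+2$. For larger $|\kappa|$ the identity (4) is still true, but the weight of type A is no longer locally integrable. We have not determined what replaces unitary equivalence there.
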